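\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Odd polygonal complexes with a prescribed link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $(k,L)$--complex is a simply-connected $2$--complex whose faces are $k$--gons and whose vertex links are all copies of a finite connected graph $L$. Farb, Hruska and Thomas asked when $k$ and $L$ determine such a complex. For even $k$, in nonpositive curvature, Lazarovich gave a criterion in terms of the symmetries of $L$, and showed that there are either one or continuum many complexes. We prove that for every odd $k \geq 5$ there is no effective criterion at all: both existence and uniqueness of a $(k,L)$--complex are undecidable, even for triangle-free $L$, where all the complexes are $\CAT(-1)$. Moreover, every positive integer is the number of $(k,L)$--complexes for some $L$, and for some $L$ there are complexes but none with cocompact automorphism group. The proofs store information in the valences of $L$.
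\end{abstract}

\maketitle

\section{Introduction}

Let $k \geq 3$ be an integer and let $L$ be a finite connected simple graph. A \emph{$(k,L)$--complex} is a simply-connected $2$--complex in which every face is a $k$--gon and the link of every vertex is isomorphic to $L$. We write $\X(k,L)$ for the set of isomorphism classes of these complexes. Familiar examples are the regular tessellations of the plane, products of two regular trees, and Bourdon's building. If $k \geq 5$ and $L$ is triangle-free, then every $(k,L)$--complex is $\CAT(-1)$ (see Section \ref{ss:complexes} below). In this paper, we study the size of $\X(k,L)$ when $k$ is odd.

Farb, Hruska and Thomas \cite[Question 6]{FHT} asked for which pairs $(k,L)$ the complex is unique. Uniqueness was proved for complete bipartite graphs by Bourdon \cite{Bou} and Wise \cite{Wise}, and for other highly symmetric graphs by \'Swi\c{a}tkowski \cite{Swi} and Haglund \cite{Hag02}. In the other direction, Ballmann--Brin \cite{BB} and Haglund \cite{Hag91} found pairs with continuum many complexes. The strongest general result is due to Lazarovich \cite{Laz14}. Suppose that $k \geq 4$ and that $(k,L)$ satisfies Gromov's link condition. He proved that $|\X(k,L)| \leq 1$ if $L$ is \emph{star-transitive} and \emph{st(edge)-transitive}, meaning that isomorphisms between open stars of vertices, and of edges, extend to automorphisms of $L$. When $k$ is even, he proved that these conditions are also necessary, and that there are continuum many complexes when they fail. See Giudici--Li--Seress--Thomas \cite{GLST} for a study of the two conditions, and \cite{Laz18} for the analog for cube complexes.

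This answers the question for even $k$, and leaves it open for odd $k$. Our Main Theorem shows that the odd case has an answer of a different kind.

\begin{maintheorem}
Fix an odd integer $k \geq 5$, and let $L$ range over finite connected triangle-free graphs.
\begin{enumerate}
\item\label{i:count} \emph{Counting.} For every integer $m \geq 1$, there is a graph $L$ with $|\X(k,L)| = m$. It may be chosen neither star-transitive nor st(edge)-transitive.
\item\label{i:unique} \emph{Uniqueness.} No algorithm decides whether $|\X(k,L)| = 1$, even among graphs $L$ for which $\X(k,L)$ is non-empty.
\item\label{i:exist} \emph{Existence.} No algorithm decides whether $\X(k,L)$ is non-empty.
\item\label{i:aperiodic} \emph{Aperiodicity.} There is a graph $L$ such that $\X(k,L)$ is non-empty, but no $(k,L)$--complex has cocompact automorphism group.
\end{enumerate}
\end{maintheorem}

All four statements are false for even $k \geq 4$. For \eqref{i:count} and \eqref{i:unique} this is Lazarovich's theorem. For \eqref{i:exist} and \eqref{i:aperiodic}, the Davis complex of a suitable Coxeter group is a $(k,L)$--complex, on which that group acts as a uniform lattice. Combining the two parities gives:

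\begin{corollary}
Fix $k \geq 4$. Uniqueness of the $(k,L)$--complex, for finite connected triangle-free $L$, is decidable if and only if $k$ is even.
\end{corollary}

The examples in \eqref{i:count} with $m=1$ also differ from all unique complexes with even $k$ in the following way.

\begin{corollary}\label{c:no-lattice}
For every odd $k \geq 5$, there is a finite connected triangle-free graph $L$ such that the $(k,L)$--complex $X$ exists, is unique and is vertex-transitive, but $\Aut(X)$ contains no lattice.
\end{corollary}

Parts \eqref{i:unique}--\eqref{i:aperiodic} of the Main Theorem follow from the next result, which places an arbitrary finitely presented group inside the problem.

\begin{theorem}\label{t:encode}
Let $k \geq 5$ be odd, let $Q$ be a finitely presented group, and let $t \in Q$. Let $\varphi(s) = \epsilon s + \delta$ be a permutation of $\Z/m$, with $\epsilon = \pm 1$. Call $\sigma\colon Q \to \Z/m$ a \emph{solution} if $\sigma(gt) = \varphi(\sigma(g))$ for all $g \in Q$. From a presentation of $Q$, a word for $t$, and $\varphi$, one can compute a finite connected triangle-free graph $L$ with the following properties. Each vertex $x$ of each $(k,L)$--complex has a \emph{state} $s(x) \in \Z/m$, which is preserved by isomorphisms, and:
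\begin{enumerate}
\item[(a)] For every solution $\sigma$, there is a $(k,L)$--complex whose set of states is $\sigma(Q)$.
\item[(b)] For every vertex $x$ of a $(k,L)$--complex $X$, there is a solution $\sigma$ with $\sigma(1) = s(x)$. If $\Aut(X)$ acts cocompactly, then $\sigma$ may be chosen to factor through a finite quotient of $Q$.
\item[(c)] For each $s \in \Z/m$, there is at most one $(k,L)$--complex all of whose vertices have state $s$.
\end{enumerate}
\end{theorem}

The proofs rest on the fact that the two ends of an edge have the same valence in their links. Hence the boundary of a face spells out a closed walk of length $k$ in a graph whose vertices are the valences of $L$. If $k$ is even, such a walk can go back and forth along one edge. If $k$ is odd, we can arrange that the only such walks are ones of our choosing. The difficulty is then to give $L$ enough different valences, without creating any unwanted freedom in the complex. We do this by duplicating vertices of the link, with multiplicities that obey a version of the parallel transport condition of Futer--Thomas \cite[Section 4.2]{FT}. In Section \ref{s:thickening}, we show that such multiplicities are realized in exactly one way.

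In Section \ref{s:legible}, we build finite complexes whose faces can be recognized as closed walks. In Section \ref{s:states}, we define the graph $L$ and describe all $(k,L)$--complexes in terms of linear equations over $\Z/m$. We prove the Main Theorem, Theorem \ref{t:encode} and Corollary \ref{c:no-lattice} in Section \ref{s:proof}. Section \ref{s:relationships} discusses related constructions and the cases that we do not treat.

\section{Background}\label{s:background}

In Section \ref{ss:complexes} we fix our language for complexes and links. Section \ref{ss:graphs} recalls two operations on graphs, and Section \ref{ss:random} gives two facts about random permutations. From now on, $k \geq 5$ is a fixed odd integer.

\subsection{Complexes and links}\label{ss:complexes}

A \emph{complex} is a combinatorial $2$--complex in which every face is a $k$--gon and every edge lies on some face. Edges may be loops. Each edge has two \emph{ends}. If $e$ is oriented, these are its tail $e^-$ and its head $e^+$. Each face has $k$ \emph{sides}, each running along an edge, and $k$ \emph{corners}. The link $\Lk(x)$ of a vertex $x$ is the graph whose vertices are the ends at $x$ and whose edges are the corners at $x$. Both ends of an edge have valence equal to the number of sides along that edge.

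The corner between two consecutive sides of a face joins two ends, one belonging to each side. We say that the end belonging to either side \emph{flanks} the other side. Thus each side is flanked by two ends.

Suppose that $X$ is simply connected and that its links are finite, simple and triangle-free. Give each face the metric of a regular right-angled hyperbolic $k$--gon. Then $X$ is $\CAT(-1)$, by the link condition and the Cartan--Hadamard theorem \cite[Chapters II.4 and II.5]{BH}. In particular, $X$ has no closed local geodesics. Its faces are embedded and convex, so it is also a polygonal complex in the stricter sense of \cite{GLST}.

\subsection{Blow-ups and voltages}\label{ss:graphs}

Let $\Lambda$ be a simple graph, and give each vertex $\alpha$ a positive integer \emph{weight} $n(\alpha)$. The \emph{blow-up} of $\Lambda$ replaces $\alpha$ by $n(\alpha)$ vertices, called \emph{twins}. Two vertices of the blow-up are adjacent exactly when their projections to $\Lambda$ are adjacent. A vertex over $\alpha$ has valence
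\[ \val(\alpha) = \sum_{\beta \text{ adjacent to } \alpha} n(\beta). \]
If $\Lambda$ is triangle-free, or is connected with at least one edge, then so is the blow-up.

Let $A$ be an abelian group. A \emph{voltage} on a graph assigns an element $\tau(c) \in A$ to each oriented edge $c$, with reversal changing the sign. The \emph{derived graph} has vertices $(\alpha,z)$, where $\alpha$ is a vertex and $z \in A$. It has an edge from $(\alpha,z)$ to $(\beta, z+\tau(c))$ for each edge $c$ from $\alpha$ to $\beta$. It is a covering of the original graph.

\subsection{Random permutations}\label{ss:random}

\begin{lemma}\label{l:random}
Let $g_1,\ldots,g_d$ be independent uniform elements of $\Alt(N)$, where $d \geq 2$, and fix a non-empty reduced word in $d$ letters. With probability tending to $1$ as $N \to \infty$, the elements $g_1,g_2$ generate $\Alt(N)$, and the word takes a non-trivial value on $g_1,\ldots,g_d$.
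\end{lemma}

\begin{proof}
The first statement is Dixon's theorem \cite{Dix}. For the second, let $\ell$ be the length of the word. Apply its letters in turn to one point, revealing values of the $g_i$ only when needed. While the points visited are distinct, the next value is still unrevealed, because the word is reduced. For large $N$, this value is uniform on at least $N-\ell$ points. So some point is revisited with probability at most $\ell^2/(N-\ell)$.
\end{proof}

\section{Colorings and thickenings}\label{s:thickening}

The main result of this section is Proposition \ref{p:thickening}, which realizes a blow-up of the links of a complex. Let $Z$ be a connected complex whose links are finite, simple and triangle-free.

\begin{definition}\label{d:coloring}
A \emph{coloring} of $Z$ assigns colors to some of the ends of $Z$, leaving the others \emph{blank}, so that:
\begin{enumerate}
\item the two ends flanking any side have the same color, or are both blank; and
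\item no face has two sides of the same color.
\end{enumerate}
Here the color of a side means the color of the ends flanking it.
\end{definition}

Condition (1) is the counterpart of parallel transport in \cite{FT}. If side $j$ of a face has color $c_j$, then the two ends of the edge under side $j$ have colors $c_{j-1}$ and $c_{j+1}$. So by (2), no edge has the same color at both ends.

Now fix an integer $n_c \geq 2$ for each color $c$. Give weight $n_c$ to ends of color $c$, and weight $1$ to blank ends. A \emph{thickening} of $Z$ is a simply-connected complex $X$ with a combinatorial map $p\colon X \to Z$, such that each map $\Lk(x) \to \Lk(p(x))$ is the projection from the blow-up with these weights.

\begin{prop}\label{p:thickening}
A thickening of $Z$ exists. If $Z$ has one vertex, then any two thickenings are isomorphic, by an isomorphism taking any given vertex to any other.
\end{prop}

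\begin{proof}
We first build a model $Z^\sharp$. Let $\Omega = \prod_c \{1,\ldots,n_c\}^{\N}$, regarded as a discrete set. Let $S_c\colon \Omega \to \Omega$ delete the first letter of the $c$--th sequence, and let $S_c$ be the identity when $c$ stands for ``blank''. These maps commute. The cells of $Z^\sharp$ are the pairs consisting of a cell of $Z$ and a point of $\Omega$, attached as follows.
\begin{itemize}
\item If an end of $e$ has color $c$ and lies at $x$, then the corresponding end of $(e,\omega)$ lies at $(x,S_c\omega)$.
\item If side $j$ of $F$ has color $c_j$ and runs along $e_j$, then side $j$ of $(F,\omega)$ runs along $(e_j,S_{c_j}\omega)$.
\end{itemize}
Sides $j$ and $j+1$ of $(F,\omega)$ do meet, at the vertex with second coordinate $S_{c_j}S_{c_{j+1}}\omega$. At a vertex $(x,\omega)$, the ends over an end of color $c$ are indexed by $S_c^{-1}(\omega)$. The corners over the $j$--th corner of $F$ are indexed by $(S_{c_j}S_{c_{j+1}})^{-1}(\omega)$. By Definition \ref{d:coloring}(2), this set is naturally the product $S_{c_j}^{-1}(\omega) \times S_{c_{j+1}}^{-1}(\omega)$. So the links of $Z^\sharp$ are the required blow-ups, and the universal cover of any component is a thickening.

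For the second statement, let $p\colon X \to Z$ be a thickening, let $x_0$ be a vertex of $X$, and let $\omega_0 \in \Omega$. It suffices to find a covering map from $X$ onto a component of $Z^\sharp$ which takes $x_0$ to $(p(x_0),\omega_0)$. Pull the coloring back to $X$, and fix a color $c$.

\medskip
\noindent\emph{Step 1: walls.} Call an edge of $X$ a \emph{$c$--edge} if it has an end of color $c$, and call this end its \emph{foot}. A face with a side of color $c$ is a \emph{$c$--face}. It has exactly two $c$--edges, namely the neighbors of that side, and their feet flank that side. Other faces have no $c$--edges. In each $c$--face, join the midpoints of the two $c$--edges by an arc. These arcs form a graph $W$, whose components we call \emph{walls}. Each wall is two-sided, with all the feet on one side. The components of $X \setminus W$ are \emph{regions}. Since $X$ is simply connected, the graph $T$ with a vertex for each region and an edge for each wall is a tree.

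\medskip
\noindent\emph{Step 2: families of walls.} Form a quotient $\overline W$ of $W$ as follows. Identify two midpoints if the feet of their edges are twins. Identify two arcs if the $c$--colored sides of their faces run along the same edge of $X$ and map to the same side in $Z$. Twins have the same neighbors in the link, so $W \to \overline W$ is an $n_c$--sheeted covering.

There is a map from $\overline W$ to the $1$--skeleton of $X$, which sends a midpoint to the vertex at its foot and an arc to the $c$--colored side of its face. The image of a non-backtracking path enters and leaves each vertex by distinct ends with a common neighbor in the link. As the link is triangle-free, these ends make an angle of $\pi$. The image is therefore a local geodesic, and so is not a closed local geodesic. Hence $\overline W$ is a forest, and the covering is trivial. Over each component of $\overline W$ lie $n_c$ distinct walls, which we call a \emph{family}. The walls in a family have their feet in the same region, and twin feet belong to different walls of one family.

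\medskip
\noindent\emph{Step 3: the map.} We assign a sequence $\omega_c(R) \in \{1,\ldots,n_c\}^{\N}$ to each region $R$, subject to the following rule. If a family has its feet in $R$, and $R_1,\ldots,R_{n_c}$ are the regions across its walls, then the $\omega_c(R_i)$ are the $n_c$ different sequences obtained by prefixing a letter to $\omega_c(R)$. The families partition the edges of the tree $T$ into stars, and a value at any one vertex of a star extends to the rest of it. So we can make the assignment by working outward from the region of $x_0$, which receives the $c$--th coordinate of $\omega_0$.

A cell which misses $W$ takes the value $\omega_c$ of its region. A $c$--edge or $c$--face takes the value of the region on the far side from its feet. Doing this for all colors gives each cell $\kappa$ of $X$ a point $\omega(\kappa) \in \Omega$. Comparing with the attaching maps above, $\kappa \mapsto (p(\kappa),\omega(\kappa))$ is a combinatorial map $X \to Z^\sharp$. It separates twins by Step 2, so it is an isomorphism on every link. Thus it covers a component.
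\end{proof}

\section{Legible complexes}\label{s:legible}

Let $Y$ be a finite complex with one vertex. Define $D(Y)$ to be the graph obtained from the link by identifying the two ends of each edge. So the vertices of $D(Y)$ are the edges of $Y$, its edges are the corners of $Y$, and each face of $Y$ traces a closed walk of length $k$.

\begin{definition}
The complex $Y$ is \emph{legible} if $D(Y)$ is simple, has no odd cycle of length less than $k$, and has no $k$--cycles other than those traced by faces.
\end{definition}

A closed walk of odd length contains an odd cycle. Hence, if $Y$ is legible, every closed walk of length $k$ in $D(Y)$ is an embedded cycle traced by a face. In Section \ref{ss:block} we construct one legible complex, the block. In Section \ref{ss:connectors} we join many blocks together.

\subsection{The block}\label{ss:block}

Indices in this section are taken modulo $k$. Let $H$ be the group $(\Z/5)^k \times (\Z/5)^k$ with multiplication
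\[ (u,v)(u',v') = \bigl(u+u',\; v+v'+(u_i u'_{i+1})_i\bigr). \]
Let $\mathbf e_i$ be the $i$--th basis vector, let $x_i = (\mathbf e_i,0)$, and let $K_i = \la x_i \ra \cong \Z/5$. The elements $x_i$ and $x_j$ commute unless $j = i \pm 1$. Since $k \geq 5$,
\[ M_i = K_{i-1}K_{i+1} = \{ (a\mathbf e_{i-1} + a'\mathbf e_{i+1},\, 0) : a,a' \in \Z/5\} \]
is a subgroup. The homomorphism $\rho_i(u,v) = u_i + u_{i+2}$ vanishes on $M_i$ and takes $x_i$ to $1$.

The \emph{block} $B$ has one vertex, an oriented edge \emph{of type $i$} for each coset $hK_i$, and a face for each $h \in H$, with boundary word
\[ (hK_0)(hK_1)\cdots(hK_{k-1}). \]
Label side $i$ of the face $h$ by $(i,hM_i)$. Label the tail of $hK_i$ by $(i-1,hM_{i-1})$ and its head by $(i+1,hM_{i+1})$. These labels are well defined, since $K_i \leq M_{i\pm1}$, and each side has the same label as the ends flanking it. We declare $(i,hM_i)$ to be a \emph{color of type $i$} if $\rho_i(h) \in \{3,4\}$, and to be blank otherwise. This is a coloring of $B$. An edge with both ends blank is a \emph{port}.

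\begin{lemma}\label{l:block}
The block has the following properties.
\begin{enumerate}
\item It is legible.
\item Exactly two of the five sides along each edge are colored. Their colors are distinct and of the same type as the edge, and this pair of colors determines the edge.
\item There are ports of every type, and every component of the link contains an end of a port.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graph $D(B)$ is simple because $K_i \cap K_{i+1} = 1$. Types define a map from $D(B)$ to a $k$--cycle, so there is no shorter odd cycle. Along a $k$--cycle in $D(B)$, the type changes $k$ times by $\pm1$. The total change is odd and divisible by $k$, so all the signs agree. We may therefore assume that the types occur in the order $0,\ldots,k-1$. Let $h_i$ be the face containing the corner between types $i$ and $i+1$. Then $h_i = h_{i-1}x_i^{a_i}$ for some $a_i$, and $x_0^{a_0}\cdots x_{k-1}^{a_{k-1}} = 1$. The first coordinate shows that each $a_i = 0$, so the cycle is traced by one face.

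(2) Write the edge as $hK_i$ with $\rho_i(h) = 3$. Its colored sides have colors $(i,hM_i)$ and $(i,hx_iM_i)$, on which $\rho_i$ takes the values $3$ and $4$. Suppose that $h'K_i$, with $\rho_i(h') = 3$, has the same two colors. Then $y = h^{-1}h'$ and $x_i^{-1}yx_i$ both lie in $M_i$. If $y = (a\mathbf e_{i-1} + a'\mathbf e_{i+1},0)$, then the second coordinate of $x_i^{-1}yx_i$ is $a\mathbf e_{i-1} - a'\mathbf e_i$. Hence $y = 1$.

(3) Every component contains the head of some edge $hK_i$, and every type $i$ occurs in this way. The component then contains the heads of all the edges $hx_{i+1}^aK_i$, since these are all adjacent to the tail of $hK_{i+1}$. Such an edge is a port if both $\rho_{i-1}(h)+a$ and $\rho_{i+1}(h)+a$ lie in $\{0,1,2\}$. Each condition holds for three of the five values of $a$, so some $a$ satisfies both.
\end{proof}

\subsection{Connectors}\label{ss:connectors}

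Fix $m \geq 1$. Let $A$ be the quotient of $(\Z/m)^k$ by the diagonal, and let $b_0,\ldots,b_{k-1} \in A$ be the images of the basis vectors. Thus
\begin{equation}\label{e:circuit}
\sum_i s_i b_i = 0 \quad\text{if and only if}\quad s_0 = s_1 = \cdots = s_{k-1} \text{ in } \Z/m.
\end{equation}
In particular, $b_i$ has order $m$, and $\la b_i \ra \cap \la b_j \ra = 0$ for $i \neq j$.

\begin{definition}
A \emph{template} consists of finitely many blocks, each declared \emph{active} or \emph{passive}, together with finitely many \emph{connector words}. A connector word is a cyclic word of length $k$, not necessarily reduced, in the ports of these blocks and their inverses. It carries a \emph{defect} in $A$. We require that no two consecutive letters are active ports of the same type.
\end{definition}

For an edge $e$ of type $i$, put $b(e) = b_i$ if $e$ is active and $b(e) = 0$ if $e$ is passive. A \emph{connector modeled on} a word is a face whose boundary is obtained by replacing each letter with the same port in some copy of its block. Each corner of a connector word joins two ends of ports in the template.

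\begin{prop}\label{p:assemble}
From a template, one can compute a finite one-vertex complex $Y$, and a voltage $\tau$ on its link with values in $A$, which satisfy the following. Here $\Lambda$ is the derived graph.
\begin{enumerate}
\item The complex $Y$ is a wedge of copies of the blocks, with connectors attached. The voltage vanishes on the corners of blocks, and its sum around a connector is the defect of the word.
\item For every letter of a connector word, every copy of that port occupies that position in some connector modeled on the word.
\item The complex $Y$ is legible.
\item Suppose that a corner of a connector word joins the ends $\alpha$ and $\beta$. Then the edges of $\Lambda$ lying over this corner form a connected graph, which contains every vertex of $\Lambda$ lying over $\alpha$ or $\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
For each connector word, and each assignment of voltages to its corners whose sum is the defect, take three polygons carrying that word and those voltages. Let $P = \Alt(N)$. Choose an element $\nu(f) \in P$ for each side $f$ of each polygon, independently and uniformly. Take a copy of each block for each element of $P$. For each polygon and each $g \in P$, attach a connector whose side $f$ lies in the copy indexed by $g\nu(f)$, and give it the voltages of the polygon. Then (1) and (2) hold. We show that (3) and (4) hold with probability tending to $1$ as $N \to \infty$. Since they can be checked, a search will then find $Y$.

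Let $G$ be the bipartite graph whose vertices are the copies of blocks and the connectors, with an edge for each side of a connector. It covers the corresponding graph for blocks and polygons. So a cycle of length at most $2k$ in $G$ gives a non-empty reduced word of that length in the $\nu(f)$ which evaluates to $1$. By Lemma \ref{l:random}, we may assume that $G$ has no such cycle. In particular, the sides of a connector lie in $k$ different copies of blocks.

The graph $D(Y)$ consists of disjoint copies of $D(B)$, together with a $k$--cycle for each connector. Suppose that a cycle of length at most $k$ in $D(Y)$ does not lie in one of these pieces. Each of its maximal arcs in a connector joins two different copies of blocks. Consecutive such arcs belong to different connectors, since a connector has at most one vertex in each copy. So we obtain a closed non-backtracking walk of length at most $2k$ in $G$, which is impossible. Now (3) follows from Lemma \ref{l:block}(1).

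For (4), the vertices of $\Lambda$ over $\alpha$, and those over $\beta$, are indexed by $P \times A$. Consider a polygon carrying the word, in which the given corner goes from side $f$ to side $f'$ and has voltage $z$. It contributes edges from $(\alpha,\xi)$ to $(\beta,\xi\gamma)$ for all $\xi \in P \times A$, where $\gamma = (\nu(f)^{-1}\nu(f'),z)$. It suffices to show that the quotients $\gamma\gamma'^{-1}$ of these elements generate $P \times A$. Three polygons with the same voltages give two independent uniform elements of $P \times \{0\}$. By Lemma \ref{l:random}, we may assume that these generate $P \times \{0\}$. Finally, $z$ takes every value in $A$.
\end{proof}

We give different copies of blocks disjoint sets of colors. All sides of connectors are flanked by ends of ports, and so are blank. Thus $Y$ is colored, and Lemma \ref{l:block}(2) says that each edge of $Y$ is determined by the colors of the two colored sides along it. Also, if a corner of $Y$ joins ends of the edges $e$ and $e'$, then
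\begin{equation}\label{e:independent}
\la b(e) \ra \cap \la b(e') \ra = 0.
\end{equation}

\section{Valences and states}\label{s:states}

Fix a template, and let $Y$, $\tau$ and $\Lambda$ be as in Proposition \ref{p:assemble}. We define the graph $L$ in Section \ref{ss:L}. In Section \ref{ss:reading} we show that each $(k,L)$--complex gives a solution to a system of linear equations, and in Section \ref{ss:realizing} we pass from solutions back to complexes.

\subsection{The graph $L$}\label{ss:L}

Since $Y$ is legible, the graph $\Lambda$ is simple and triangle-free. For a color $c$ of type $i$, let $A_c = \la b_i \ra$ if its block is active, and $A_c = 0$ otherwise. If the end $\alpha$ of $Y$ has color $c$, we give the vertex $(\alpha,z)$ of $\Lambda$ the color $(c, z + A_c)$. If $\alpha$ is blank, so is $(\alpha,z)$. Choose an integer $\Delta$ larger than every valence in $\Lambda$. Give these new colors distinct weights $\Delta, \Delta^2, \Delta^3, \ldots$, and give blank vertices weight $1$. Let $L$ be the resulting blow-up of $\Lambda$. It is finite and triangle-free.

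\begin{lemma}\label{l:valence}
We have $\val(\alpha,z) = \val(\alpha',z')$ if and only if $\alpha$ and $\alpha'$ are ends of the same edge $e$ of $Y$ and $z - z' \in \la b(e) \ra$.
\end{lemma}

\begin{proof}
Let $\alpha$ be an end of $e$, and let $d$ be the number of sides along $e$. The vertex $(\alpha,z)$ has one neighbor for each such side. Exactly two of these sides are colored, say by $c$ and $c'$. They lie in a block, where $\tau = 0$, and $A_c = A_{c'} = \la b(e) \ra$. So $\val(\alpha,z)$ is the sum of $d-2$ and the weights of the two colors
\[ (c,\, z + \la b(e) \ra) \qquad\text{and}\qquad (c',\, z + \la b(e) \ra). \]
This depends only on $e$ and the coset $z + \la b(e) \ra$. Conversely, its expansion in base $\Delta$ determines the two colors, hence both $e$ and the coset.
\end{proof}

\subsection{From complexes to states}\label{ss:reading}

Let $X$ be a $(k,L)$--complex. Choosing an isomorphism $\Lk(x) \cong L$ at each vertex, and projecting to $\Lambda$, assigns to each end of $X$ a vertex of $\Lambda$. We call this its \emph{address}.

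\begin{prop}\label{p:reading}
Addresses do not depend on the choices made. They induce a combinatorial map $X \to Y$. If an edge $\varepsilon$ of $X$ lies over $e$, then its ends have addresses
\[ (e^-,z) \qquad\text{and}\qquad (e^+,\, z + s(\varepsilon)b(e)) \]
for some $z \in A$ and $s(\varepsilon) \in \Z/m$. Suppose that a face of $X$ has sides $\varepsilon_0,\ldots,\varepsilon_{k-1}$ and lies over the face $e_0^{\eta_0}\cdots e_{k-1}^{\eta_{k-1}}$ of $Y$, where $\eta_j = \pm1$. Then
\begin{equation}\label{e:face}
\sum_j \eta_j\, s(\varepsilon_j)\, b(e_j) + d = 0,
\end{equation}
where $d$ is the defect for a connector, and $d = 0$ for a face of a block.
\end{prop}

\begin{proof}
Consider an oriented edge of $L$, lying over the edge of $\Lambda$ from $(\alpha,z)$ to $(\beta,z+\tau(c))$. By Lemma \ref{l:valence}, the valences of its endpoints determine the edges $e$ and $e'$ of $Y$ containing $\alpha$ and $\beta$. As $D(Y)$ is simple, they determine the corner $c$, and so also $\alpha$. They further determine $z$ modulo $\la b(e) \ra$, and $z + \tau(c)$ modulo $\la b(e') \ra$. By \eqref{e:independent}, they determine $z$. So the projection $L \to \Lambda$ is determined by valences, and addresses are canonical.

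The two ends of an edge of $X$ have equal valence, so they lie over ends of the same edge of $Y$. The corners of a face of $X$ therefore map to a closed walk of length $k$ in $D(Y)$. By legibility, this walk is an embedded cycle traced by a face $F$ of $Y$. The two corners of $F$ at any side use opposite ends of the edge under that side. Since each edge of $X$ lies on a face, its two ends lie over $e^-$ and $e^+$ for some $e$. This gives the map $X \to Y$, and Lemma \ref{l:valence} gives the form of the addresses. Equation \eqref{e:face} says that the $A$--coordinate returns to its initial value after one circuit of the face.
\end{proof}

When $e$ is active, $s(\varepsilon)$ is uniquely determined, and we call it the \emph{state} of $\varepsilon$. Isomorphisms of $(k,L)$--complexes preserve addresses, and hence states. Note also that if $\varepsilon$ lies over $e$, then every side along $e$ lifts to a side along $\varepsilon$.

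\subsection{From states to complexes}\label{ss:realizing}

Let $Q$ be a group. A \emph{labeling} assigns $\lambda(e) \in Q$ to each edge of $Y$, so that the labels generate $Q$, active edges have label $1$, and the boundary word of each face has trivial product. Given a face and $g \in Q$, let $g_j$ be the product of $g$ with the labels of the letters preceding side $j$. We call $\sigma\colon Q \to \Z/m$ \emph{admissible} if \eqref{e:face} holds with $s(\varepsilon_j) = \sigma(g_j)$, for every face and every $g$.

\begin{prop}\label{p:realizing}
\leavevmode
\begin{enumerate}
\item If $\sigma$ is admissible for some labeling, then there is a $(k,L)$--complex in which the set of states of active edges is $\sigma(Q)$.
\item For each $s \in \Z/m$, there is at most one $(k,L)$--complex in which all active edges have state $s$. If it exists, it is vertex-transitive.
\end{enumerate}
\end{prop}

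In (1) we assume that the template has an active block, as it will in Section \ref{s:proof}.

\begin{proof}
(1) We build a complex $Z_\sigma$ with vertex set $Q$. For each $g \in Q$, each edge $e$ of $Y$ and each $z \in A$, it has an edge from $g$ to $g\lambda(e)$. We give its tail the address $(e^-,z)$ and its head the address $(e^+,z+\sigma(g)b(e))$. Each vertex of $\Lambda$ is then the address of exactly one end at each $g$.

Starting from any edge over its first side, lift the boundary of a face of $Y$ to a path, turning each corner along the appropriate edge of $\Lambda$. By admissibility, the lift closes up after one circuit. Attach a face along every such lift. The result is a connected complex all of whose links are $\Lambda$.

Color each end of $Z_\sigma$ by the color of its address. Consider a side along an edge over $e$, lying over a side of color $c$. The ends flanking it have addresses $(\alpha,z)$ and $(\beta,z')$, where $\alpha$ and $\beta$ have color $c$ and $z' - z \in \la b(e) \ra = A_c$. So they have the same color. Different colored sides of a face lie over colors of different types. Thus Definition \ref{d:coloring} holds, and Proposition \ref{p:thickening} provides a thickening $X$ of $Z_\sigma$. This is a $(k,L)$--complex which maps onto $Z_\sigma$ and inherits its addresses. Its set of states is therefore $\sigma(Q)$.

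(2) Let $X$ be such a complex. Every face of $Y$ is the image of a face of $X$, so the constant function $s$ on the trivial group is admissible. Let $Z_s$ be the one-vertex complex that it defines. Addresses give a map $X \to Z_s$ which makes $X$ a thickening. Now apply Proposition \ref{p:thickening}.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

It remains to choose templates. In Section \ref{ss:count} we prove part \eqref{i:count} of the Main Theorem and Corollary \ref{c:no-lattice}. We prove Theorem \ref{t:encode} in Section \ref{ss:encode}, and deduce the remaining parts in Section \ref{ss:undecidable}.

\subsection{Finitely many complexes}\label{ss:count}

Both of our templates have exactly one active block, and include the following connector words.
\begin{itemize}
\item[(W1)] All positive words in $k$ active ports of distinct types, in any order, with defect $0$.
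\end{itemize}

\begin{lemma}\label{l:active}
Let $\Lambda_0$ be the subgraph of $\Lambda$ lying over the active block and the words \textup{(W1)}. Then $\Lambda_0$ is connected. In any $(k,L)$--complex, all active edges at a vertex $x$ have the same state $s(x)$.
\end{lemma}

\begin{proof}
The head of an active port is joined, by a corner of a word (W1), to the tail of every active port of a different type. These corners connect all the ends of active ports in the template. By Proposition \ref{p:assemble}(4), all vertices of $\Lambda$ over these ends lie in one component of $\Lambda_0$. By Lemma \ref{l:block}(3), this component is all of $\Lambda_0$.

By \eqref{e:circuit} and \eqref{e:face}, the sides of a face over the active block, or over a word (W1), all have the same state. The corners of such faces at $x$ form the blow-up of $\Lambda_0$, which is connected and contains every active end at $x$.
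\end{proof}

\begin{proof}[Proof of part \eqref{i:count}]
Take the template with one active block and only the words (W1). Then $\Lambda = \Lambda_0$, so $L$ is connected. All edges are active, so by Lemma \ref{l:active} the state is constant on each $(k,L)$--complex. By \eqref{e:circuit}, every constant function on the trivial group is admissible. Proposition \ref{p:realizing} now gives exactly one complex for each $s \in \Z/m$. These are pairwise non-isomorphic, since isomorphisms preserve states.

By Proposition \ref{p:reading}, automorphisms of $L$ preserve the projection to $\Lambda$. A vertex $u$ of $L$ has at least five neighbors with distinct projections. Choose three of them, $v$, $v'$ and $v''$. Exchanging the edges $uv'$ and $uv''$ defines an automorphism of the open star of $u$, and of the open star of $uv$. Neither extends to $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:no-lattice}]
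Take $m = 1$ above, so that $A = 0$. The unique complex $X$ is vertex-transitive by Proposition \ref{p:realizing}(2). Choose an edge $e$ of $Y$ with a colored end. Its two ends have different weights $n^-$ and $n^+$. The edges of $X$ over $e$ form an $\Aut(X)$--invariant set of oriented edges, with $n^-$ tails and $n^+$ heads at each vertex.

Suppose that $\Gamma < \Aut(X)$ is a lattice. Then $V = \sum 1/|\Gamma_x|$, summed over the $\Gamma$--orbits of vertices, is finite and positive (see \cite[Section 1]{FHT}). Now sum $1/|\Gamma_\varepsilon|$ over the orbits of edges $\varepsilon$ over $e$. Grouping by tails gives $n^-V$, and grouping by heads gives $n^+V$. This is a contradiction.
\end{proof}

\subsection{Encoding a group}\label{ss:encode}

The words (W2) and (W3) below adapt the Rips construction \cite{Rips}. As in Bestvina--Brady \cite{BeB}, connectivity of certain subgraphs of the link controls the fibers of the map to the group.

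\begin{proof}[Proof of Theorem \ref{t:encode}]
By adding generators, we may assume that $Q$ is presented with generators $q_1,\ldots,q_r$, that $q_1 = t$, and that all relators have length between $1$ and $3$. The template has one active block and passive blocks $B_0,\ldots,B_r$. Choose a port $a$ of type $0$ in the active block, and a port $y_l$ of type $0$ in $B_l$. Write $y = y_0$. Besides (W1), we use the following words. All have defect $0$, except as stated in (W5).
\begin{itemize}
\item[(W2)] $p^{-1}p\,y^{k-2}$ and $y\,p\,y^{k-3}p^{-1}$, where $p$ is any passive port or the inverse of one.
\item[(W3)] $R\,y^{k-|R|}$, where $R$ is a relator with each $q_l$ replaced by $y_l$.
\item[(W4)] $a\,y\,a^{-1}y^{k-3}$.
\item[(W5)] $a\,y_1\,a^{-\epsilon}\,y_1^{-1}y^{k-4}$, with defect $\epsilon\delta b_0$.
\end{itemize}
In (W4) and (W5) the two active letters are not consecutive, so this is a template. Let $L$ be the associated graph, which is computable from the data.

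The corners of the words (W2) join every end of a passive port to both ends of $y$, and (W4) joins an end of $y$ to an end of $a$. By Proposition \ref{p:assemble}(4) and Lemmas \ref{l:block}(3) and \ref{l:active}, the graph $\Lambda$ is connected, and hence so is $L$. We take $s(x)$ as in Lemma \ref{l:active}. Then (c) is Proposition \ref{p:realizing}(2).

Consider a face over (W4) or (W5) whose second side runs from $x$ to $x'$. Its two active sides have states $s(x)$ and $s(x')$. So equation \eqref{e:face} reads
\begin{equation}\label{e:ties}
s(x') = s(x) \ \text{ for (W4)}, \qquad s(x') = \varphi(s(x)) \ \text{ for (W5)}.
\end{equation}

\medskip
\noindent\emph{Proof of \textup{(a)}.} In each copy of $B_l$ with $l \geq 1$, label the edges of type $0$ by $q_l$ and those of type $1$ by $q_l^{-1}$. Label all other edges of $Y$ by $1$. The boundary of every face has trivial product, so this is a labeling. Let $\sigma$ be a solution. Equation \eqref{e:face} holds for the active block and for (W1) by \eqref{e:circuit}, and it is vacuous for passive blocks, (W2) and (W3). For (W4) and (W5) it becomes $\sigma(g) = \sigma(g)$ and $\sigma(gt) = \varphi(\sigma(g))$, as in \eqref{e:ties}. So $\sigma$ is admissible, and Proposition \ref{p:realizing}(1) applies.

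\medskip
\noindent\emph{Proof of \textup{(b)}.} Let $X$ be a $(k,L)$--complex. For a port $p$, or the inverse of one, a \emph{$p$--step} is an oriented edge of $X$ lying over a copy of $p$. There are $p$--steps starting at every vertex. By Proposition \ref{p:assemble}(2), if $p$ is a letter of a connector word, then every $p$--step occupies that position in some face over the word.

Let $\sim$ be the equivalence relation on vertices generated by $y$--steps, and write $[x]$ for the class of $x$. We claim that $Q$ acts on the right on the set of classes. Let $p = y_l^{\pm1}$, with $l \geq 1$.

First, any two $p$--steps starting at one vertex $x$ end in the same class. To see this, apply Proposition \ref{p:assemble}(4) to the corner between $p^{-1}$ and $p$ in the word $p^{-1}p\,y^{k-2}$. It shows that the two steps are connected by a chain of $p$--steps at $x$, in which consecutive steps form such a corner. The rest of the face at that corner is a path of $y$--steps joining their endpoints.

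Second, a $y$--step from $x$ to $x'$ is the first side of a face over $y\,p\,y^{k-3}p^{-1}$. This face contains $p$--steps from $x$ and from $x'$ whose endpoints are equivalent.

Thus taking a $p$--step is a well-defined map on classes, and the maps for $p$ and $p^{-1}$ are mutually inverse. For each relator $R$, every vertex is the start of a face over $R\,y^{k-|R|}$, so $R$ acts trivially. This proves the claim.

By \eqref{e:ties}, the state is constant on each class, and $s([x]t) = \varphi(s([x]))$. Hence for each vertex $x$, the function
\[ \sigma_x(g) = s([x]g) \]
is a solution with $\sigma_x(1) = s(x)$.

Finally, suppose that $\Aut(X)$ acts cocompactly. Automorphisms preserve addresses, so $\sigma_x$ depends only on the orbit of $x$, and there are finitely many such functions. If $[x'] = [x]h$, then $\sigma_{x'}(g) = \sigma_x(hg)$. So $\sigma_x$ has finitely many left translates. It is therefore invariant under a normal subgroup of finite index in $Q$.
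\end{proof}

\subsection{Undecidability and aperiodicity}\label{ss:undecidable}

Let $G$ be a finitely presented group and let $u$ be a word in its generators. Put
\[ Q = G * \la w \ra \cong G * \Z \qquad\text{and}\qquad t = uwu^{-1}w^{-1}. \]
If $u = 1$ in $G$, then $t = 1$. In this case the solutions are the functions taking values among the fixed points of $\varphi$. If $u \neq 1$, then $t$ has infinite order. In this case a solution may be prescribed arbitrarily on a set of representatives for the cosets $g\la t \ra$.

\begin{proof}[Proof of parts \eqref{i:unique}, \eqref{i:exist} and \eqref{i:aperiodic}]
For \eqref{i:unique} and \eqref{i:exist}, let $G$ have unsolvable word problem, as provided by the Novikov--Boone theorem \cite[Chapter IV]{LS}. In each case Theorem \ref{t:encode} computes a graph $L$ from $u$.

For \eqref{i:unique}, take $m = 3$ and $\varphi(s) = -s$. The zero function is a solution, so by (a) there is always a complex with all states $0$. If $u = 1$, it is the only solution, and by (b) and (c) this is the only complex. If $u \neq 1$, there is a non-zero solution, and (a) gives a second complex. So $|\X(k,L)| = 1$ if and only if $u = 1$.

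For \eqref{i:exist}, take $m = 2$ and $\varphi(s) = s+1$, which has no fixed point. By (a) and (b), the set $\X(k,L)$ is non-empty if and only if $u \neq 1$.

For \eqref{i:aperiodic}, keep $m = 2$ and $\varphi(s) = s+1$. Let $G$ be a finitely presented group which is not residually finite, such as the Baumslag--Solitar group $BS(2,3)$ \cite{BS}. Choose $u \neq 1$ which is trivial in every finite quotient of $G$. Then $\X(k,L)$ is non-empty. But $t$ is trivial in every finite quotient of $Q$, so no solution factors through such a quotient. By (b), no $(k,L)$--complex has cocompact automorphism group.
\end{proof}

\section{Relationships with earlier constructions and remaining cases}\label{s:relationships}

\subsection{Earlier constructions}

Let $Z$ be a single $k$--gon, and give its sides distinct colors, each of weight $q$. The thickening of $Z$ is Bourdon's building $I_{k,q}$. Proposition \ref{p:thickening} is thus a relative of the uniqueness theorems for right-angled buildings in \cite{Bou,HP}, with the chamber replaced by a more general complex.

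Lazarovich's arguments for non-uniqueness start from the Davis complex and reglue it along walls \cite{Laz14,Laz18}. In our examples, too, different complexes arise by changing how the links are matched across edges. However, by \eqref{e:circuit}, a change at one side of a face in an active block forces a change at all of its sides. In Section \ref{ss:count} the change spreads over the whole complex, and this is why only $m$ complexes occur.

Bulitko \cite{Bul} proved that it is undecidable whether a finite graph is the neighborhood of every vertex in some possibly infinite graph. That is an existence problem for triangles, with no condition on curvature. Part \eqref{i:exist} of the Main Theorem shows that undecidability persists for odd $k \geq 5$ in negative curvature, where Ballmann and Brin \cite{BB} construct complexes in many cases by adding faces freely.

\subsection{Remaining cases}

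Our graphs contain $4$--cycles, so the construction says nothing about nonpositively curved complexes with $k = 3$. The graphs are also far from regular, and we make no claim about odd $k$ and regular $L$. Finally, we do not know whether $\X(k,L)$ can be countably infinite.

\end{document}
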